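\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cM}{\mathcal M}
\newcommand{\su}{\mathsf u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{On the fillings of contact hypersurfaces\\ in split and flexible domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oancea and Viterbo showed that the homology of a contact type hypersurface $\Sigma$ in a subcritical Stein manifold maps onto that of a symplectically aspherical filling $W$, provided $\pi_1(\Sigma)=1$ or $H_2(W,\Sigma)=0$. We replace these assumptions by a single condition on $1$-cycles. It is automatic in dimension four, and it is equivalent to a sharper, integral form of the conclusion.

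We then allow the ambient domain to be flexible, with torsion first Chern class. The map is still onto outside the middle degree, where its cokernel satisfies an optimal bound. The main step is to prove that every aspherical filling of the boundary of such a domain is a Liouville filling with torsion first Chern class. This removes the hypotheses on the filling from the uniqueness theorems of Zhou for the cohomology and the intersection form.
\end{abstract}

\section{Introduction}

Symplectic manifolds are connected and have dimension $2n\ge4$. A filling is a compact strong symplectic filling, and it is called aspherical if its symplectic form vanishes on $\pi_2$.

By the theorem of Eliashberg, Floer and McDuff \cite{Mc}, an aspherical filling of the standard contact sphere is diffeomorphic to a ball. Oancea and Viterbo extended the homological part of this result to any contact type hypersurface $\Sigma$ of a subcritical Stein manifold \cite[Theorem 2.6]{OV}. They proved that $H_*(\Sigma)\to H_*(W)$ is onto, with field coefficients, for each aspherical filling $W$ such that
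\[
\text{(a) } H_2(W,\Sigma)=0\qquad\text{or}\qquad\text{(b) } \pi_1(\Sigma)=1 .
\]
Two questions arise. How much of (a) and (b) is needed? And does the ambient manifold have to be subcritical?

On the first question, Barth, Geiges and Zehmisch \cite{BGZ} showed that neither assumption is needed when $\Sigma$ is the boundary of the subcritical domain. Zhou \cite{Z3} did the same for $\partial(V\times D^2)$, with $V$ any Liouville domain. For general hypersurfaces, Geiges, Kwon and Zehmisch \cite[Theorem 2.2]{GKZ} proved that $W$ has the homology of the domain enclosed by $\Sigma$. They assume (a), or (b), or that $W$ is exact and $H^1(\Sigma;\R)=0$. Each of these makes the manifold obtained by gluing $W$ to the exterior of $\Sigma$ aspherical. We use a weaker condition $(*)$, which only serves to exclude \emph{holomorphic} spheres. It turns out to be necessary as well as sufficient for the natural splitting of $H_*(\Sigma)$, and it always holds in dimension four. This is Theorem \ref{main}(1).

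The second question leads to flexible Weinstein domains $M$, and it is the harder one. Suppose that $c_1(M)$ is torsion. Building on Lazarev \cite{La}, Zhou \cite{Z1,Z4} proved that a Liouville filling $U$ of $\partial M$ has the cohomology and the intersection form of $M$, \emph{provided that $c_1(U)$ is torsion}. He removed this proviso in two cases \cite[Theorem 1.4]{Z4}: when the intersection form of $M$ vanishes, and when it has rank one, $n$ is even and $H^1(M;\Q)=0$. We remove it in all cases, and we do not assume that $U$ is exact (Theorem \ref{flex}). The extension of the theorem of Oancea and Viterbo to flexible domains, Theorem \ref{main}(2), follows.

The new ingredient is in Section \ref{sec:floer}. Like Zhou, we filter the Floer complex of $U$ by the Chern number of the trajectories. We then let $H^2(U,\partial U)$ act on the $S^1$-equivariant complex through the equivariant two-forms on the loop space introduced by Givental \cite{Gi}. This action is a form of the connection studied by Seidel \cite{Se}. On each graded piece it is a multiple of the equivariant parameter, whereas on constant loops it is the cup product. Comparing the two shows that $H^2(U,\partial U;\R)\to H^2(U;\R)$ is zero.

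We have not been able to dispense with $(*)$ in dimension six and higher, nor to treat flexible domains whose first Chern class has infinite order. We return to both points in Section \ref{sec:summary}.

\section{The theorem of Oancea and Viterbo revisited}

\noindent\textbf{Conventions.} Coefficients are integral unless we say otherwise. For a compact manifold $A$ we put
\[
I_j(A)=\operatorname{coker}\big(H_j(\partial A)\to H_j(A)\big)\cong\operatorname{im}\big(H_j(A)\to H_j(A,\partial A)\big).
\]
If $A$ is oriented of dimension $2n$, Poincar\'e duality gives
\begin{equation}\label{dual}
I_j(A)\cong\ker\big(H^{2n-j}(A)\to H^{2n-j}(\partial A)\big),
\end{equation}
and the rank of $I_n(A)$ is the rank of the intersection form.

Let $(M,\lambda)$ be a Liouville domain with boundary $Y$. We assume that it is either flexible Weinstein with $n\ge3$, or \emph{split}. Split means that $M=V\times D^2$ with rounded corners, for a Liouville domain $V$; we then regard $V$ as a subset of $Y$. By Cieliebak's splitting theorem \cite[Section 14.4]{CE}, the split case covers all hypersurfaces of subcritical Stein manifolds.

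Let $\Sigma\subset\operatorname{int}M$ be a closed connected hypersurface of contact type, with contact form $\alpha$. Since $H_{2n-1}(M;\Z/2)=0$, it cuts $M$ into an interior $Z$ and an exterior $X\supset Y$. The form
\[
\beta=\lambda|_\Sigma-\alpha
\]
is closed. Hence $\int_\Sigma\alpha\wedge(d\alpha)^{n-1}=\int_Z(d\lambda)^n>0$, and $Z$ is a filling of $\Sigma$. Given another filling $W$, we attach a piece of symplectization and rescale so that it induces $\alpha$ on its boundary. Then
\[
U=W\cup_\Sigma X
\]
is a filling of $Y$.

\begin{definition}
The filling $W$ satisfies \emph{condition $(*)$} if $\beta$ integrates to zero on every real $1$-cycle of $\Sigma$ that bounds both in $W$ and in $X$. Equivalently, $[\beta]$ is the sum of a class restricted from $H^1(W;\R)$ and a class restricted from $H^1(X;\R)$.
\end{definition}

Here is our main result.

\begin{theorem}\label{main}
Let $W$ be an aspherical filling of $\Sigma\subset M$.
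\begin{enumerate}
\item[(1)] Let $M$ be split. Then $(*)$ holds if and only if the map
\begin{equation}\label{split}
H_*(\Sigma;G)\longrightarrow H_*(W;G)\oplus H_*(X,V;G)
\end{equation}
induced by the inclusions is bijective for every coefficient group $G$. In that case $H_*(W)\cong H_*(Z)$, and $\pi_1(\Sigma)\to\pi_1(W)$ is onto. If $n=2$, condition $(*)$ always holds.
\item[(2)] Let $M$ be flexible with $c_1(M)$ torsion, and assume $(*)$. Then
\[
H_j(\Sigma)\longrightarrow H_j(W)
\]
is onto for $j\ne n$. For $j=n$ its cokernel is a subquotient of $I_n(M)$. Moreover $H_j(W)\cong H_j(Z)$ for $j\neq n-1,n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition $(*)$ holds when $H_1(\Sigma;\R)\to H_1(W;\R)$ is injective. This includes (a), (b) and the third case of \cite{GKZ}. It also holds for every $W$ when $\Sigma$ is of restricted contact type. On the fundamental group, it was known under (a) or (b) that $\pi_1(\Sigma)$ normally generates $\pi_1(W)$; see \cite[Proposition 3.5]{BGZ} and \cite[Remark 2.3]{GKZ}.
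\end{remark}

\begin{remark}
The bound in (2) is attained when $\Sigma$ is parallel to $Y$ and $W=Z$. So surjectivity in all degrees holds for all $(\Sigma,W)$ as in (2) exactly when $I_n(M)=0$.
\end{remark}

We do not know in advance that $U$ is aspherical. The following substitute will be enough.

\begin{definition}
A filling $U$, with completion $\widehat U$, is \emph{sphere-free} if there are a compact set $K\subset\operatorname{int}U$ and a compatible almost complex structure $J_0$ along $K$ with the following property. No compatible extension of $J_0$ to $\widehat U$ has a non-constant holomorphic sphere.
\end{definition}

An aspherical filling is sphere-free, with $K=\emptyset$.

\begin{lemma}\label{nosphere}
If $W$ is aspherical and satisfies $(*)$, then $U$ is sphere-free.
\end{lemma}

\begin{proof}
Let $K$ be a collar $[1-\delta,1+\delta]\times\Sigma$ on which $\omega=d(r\alpha)$, and choose $J_0$ with $(r\alpha)\circ J_0=dr$. By $(*)$ we may write $\lambda-r\alpha=\beta_W+\beta_X$ on $K$. Here $\beta_W$ is a closed form on $W\cup K$, and $\beta_X$ is a closed form on $K\cup\widehat X$, where $\widehat X=\widehat U\setminus W$.

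Let $v$ be a holomorphic sphere for an extension of $J_0$. Choose a level $\{r=\rho\}$ of the collar transverse to $v$, and let $S$ be the part of the domain mapped to the outer side of this level. Using the primitive $\lambda-\beta_X$ we get
\[
0\le\int_Sv^*\omega=\int_{\partial S}v^*(r\alpha)+\int_{\partial S}v^*\beta_W .
\]
The last integral vanishes, because $\partial S$ also bounds the complement of $S$, on which $v^*\beta_W$ is defined and closed.

For the other boundary integral we argue as in \cite[Lemma 7.2]{AS}. If $\nu$ is the outward normal of $\partial S$, then $i\nu$ is a positive tangent vector, and $r\alpha(dv(i\nu))=dr(dv(\nu))\le0$. So $v|_S$ has zero area. Either $v$ is constant, or $S$ is empty. In the second case $v$ lies in $W\cup K$, and it is constant by asphericity.
\end{proof}

\section{The split case}

For aspherical fillings the next statement is due to Zhou \cite{Z3}, and to Barth, Geiges and Zehmisch \cite{BGZ} when $V$ is Weinstein. We go through the argument of \cite{Mc,OV,BGZ} to check that sphere-freeness suffices.

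\begin{proposition}\label{VD}
If $U$ is a sphere-free filling of $\partial(V\times D^2)$, then $H_*(U,V;G)=0$ for every $G$.
\end{proposition}

\begin{proof}
Outside $U$, the completion $\widehat U$ agrees with $\widehat V\times\C$. Replace the factor $\C$ by a sphere $S^2=\C\cup\{\infty\}$ containing $D^2$, and call the result $\overline U$. Take $J$ equal to $J_0$ on $K$ and generic on $\operatorname{int}U\setminus K$. Outside $U$, take it to be a product whose first factor is cylindrical on $\widehat V\setminus V$. For $z\notin D^2$, the hypersurface $H_z=\widehat V\times\{z\}$ is then holomorphic.

Fix distinct points $z_1,z_2\in\C\setminus D^2$. Let $\cM$ be the space of holomorphic spheres $v$ homologous to a vertical sphere $\{x\}\times S^2$, $x\notin V$, and such that $v(z)\in H_z$ for $z=z_1,z_2,\infty$. By positivity of intersections, $v$ meets each $H_z$ exactly once, and transversally. In particular $v$ is simple. If $v$ avoids $\operatorname{int}U$, it is vertical and regular; otherwise it crosses the region where $J$ is generic. So $\cM$ is an oriented manifold of dimension $2n-2$.

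By the maximum principle, a sphere that meets $(\widehat V\setminus V)\times S^2$ is vertical. In a Gromov limit only one non-constant component can meet $H_\infty$, and sphere-freeness rules out any other. Hence the maps
\[
f:\cM\times\C\to\overline U\setminus H_\infty\simeq U,\quad f(v,z)=v(z),
\qquad g:\cM\to H_{z_1},\quad g(v)=v(z_1),
\]
are proper. Counting preimages over $\widehat V\setminus V$ shows that both have degree one. Their transfer maps therefore satisfy $f_*f^!=\mathrm{id}$ and $g_*g^!=\mathrm{id}$.

Let $i$ be the inclusion of $H_{z_1}$, and identify $H_*(\cM\times\C)$ with $H_*(\cM)$. Since $f_*=i_*g_*$, the map $i_*$ is onto. Since $f$ is transverse to $H_{z_1}$, with preimage $\cM\times\{z_1\}$, we have $f^!i_*=g^!$. So $i_*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume $(*)$. Lemma \ref{nosphere} and Proposition \ref{VD} give $H_*(U,V;G)=0$. The Mayer--Vietoris sequence of $(U,V)=(W,\emptyset)\cup(X,V)$ now says that \eqref{split} is bijective. Conversely, if \eqref{split} is injective for $G=\R$, then a $1$-cycle that bounds in $W$ and in $X$ bounds in $\Sigma$, and $(*)$ follows.

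Under $(*)$, duality, excision and the sequence of the triple $(U,X,V)$ give
\[
H^{2n-j}(W)\cong H_j(U,X)\cong H_{j-1}(X,V).
\]
The same holds for $Z$, since $H_*(M,V)=0$. Thus $W$ and $Z$ have the same cohomology, hence the same homology.

For the fundamental group, let $W'\to W$ be the covering associated with the image of $\pi_1(\Sigma)$. Its boundary is a copy of $\Sigma$ together with a remainder $\Sigma'$, which is empty only if $W'=W$. Glue $\overline U\setminus W$ along $\Sigma$, and attach positive symplectization ends along $\Sigma'$. Use the lifted almost complex structure on $W'$.

The proof of Lemma \ref{nosphere} applies to this manifold, with the lift of $\beta_W$. The non-vertical spheres of $\cM$ have fixed area and meet the compact set $V\times\{\infty\}$. As the geometry is bounded, monotonicity confines them to one compact set. So the evaluation map is again proper of degree one, hence onto. But it misses the points far out in any end attached to $\Sigma'$. Therefore $\Sigma'=\emptyset$.

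Finally, let $n=2$. Then $Y$ is the standard $\#^kS^1\times S^2$, $k\ge0$, which is planar. By Etnyre's theorem \cite[Theorem 4.1]{Et}, every filling of a planar contact manifold has $b_2^+=0$. Let $\chi(r)$ increase from $0$ to $1$ across the collar of $\Sigma$. The closed form $d\chi\wedge\beta$ defines a class of square zero in $H^2(U,Y;\R)$. The intersection form is semi-definite, so this class lies in its radical, and its image in $H^2(U;\R)$ is zero. Up to sign, that image is the Mayer--Vietoris coboundary of $[\beta]$ for $U=W\cup X$. Its vanishing is condition $(*)$.
\end{proof}

\section{Constraints from equivariant symplectic cohomology}\label{sec:floer}

In this section $M$ is any Liouville domain with connected boundary $(Y,\alpha_0)$ and torsion first Chern class. Fix $\kappa\ge1$ and a trivialization $\tau$ of $(\det_\C TM)^{\otimes\kappa}$. It assigns a Conley--Zehnder index $\mu\in\frac1\kappa\Z$ to each nondegenerate orbit. It also gives each filling $U$ of $Y$ a relative class $c_1(U,\tau)\in H^2(U,Y;\R)$, which takes values in $\frac1\kappa\Z$.

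\begin{proposition}\label{key}
Assume that
\begin{enumerate}
\item[(i)] $SH^*(M;\R)=0$;
\item[(ii)] for every $D$ there is a contact form $\alpha<\alpha_0$ whose Reeb orbits of period less than $D$ are nondegenerate and satisfy $\mu(\gamma)+n-3\ge1$.
\end{enumerate}
Then $H^2(U,Y;\R)\to H^2(U;\R)$ is zero for every sphere-free filling $U$ of $Y$.
\end{proposition}

We use the Borel model of equivariant Floer theory \cite{V2,BO2,GH}, in the version where the Hamiltonian vanishes on the filling and the constant orbits are treated by cascades \cite{Z1,Z2}. We take its transversality, compactness and gluing theory from these references. Coefficients are real throughout the section.

\medskip\noindent\textbf{The constants.} Put
\[
a=2\kappa^2n,\qquad b=\kappa n,\qquad N=a+b .
\]
We work with Floer complexes parametrized by $S^{2N+1}/S^1=\CP^N$. The standard Morse function on $\CP^N$ has one critical point of index $2i$ for each $0\le i\le N$. Filtering by $i$ and using (i), we see that the parametrized symplectic cohomology of $M$ vanishes. So the unit of $H^*(M\times\CP^N)$ already maps to zero at some finite slope $T\ge1$.

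For $\alpha<\alpha_0$, let $M_\alpha\subset M$ be the subdomain with boundary $(Y,\alpha)$. Viterbo's transfer map preserves the slope and the unit \cite{V2,GH}. Hence \emph{the unit of $M_\alpha$ vanishes at the same slope $T$}. Choose $\alpha$ as in (ii) with $D>10T$. After a small perturbation, all its orbits are nondegenerate and $T$ is not a period.

Enlarge $U$ inside its completion and rescale its symplectic form $\omega$. We may then assume that $U$ and $M_\alpha$ both end with the collar $([\frac12,1]\times Y,d(r\alpha))$, and that $K$ lies below it. We call the common part $\{r\geq\frac12\}$ of the two completions the \emph{outer region}.

\medskip\noindent\textbf{The complex.} The Hamiltonian $H$ vanishes for $r\le1$. Further out it is a convex function of $r$, of slope $T$ for $r\ge2$. Near its non-constant orbits it carries the usual small invariant perturbation, depending on $(t,z)\in S^1\times S^{2N+1}$.

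The almost complex structure extends $J_0$, and it is independent of $(t,z)$ for $r\le1$. It is cylindrical on the collar and at infinity, and it is a generic invariant family in between. We also fix a Morse function on $U$ that increases towards the boundary and has a unique local minimum $p$, with $\frac23<r(p)<1$. On the outer region we use the same $H$, $J$ and $p$ for $M_\alpha$.

A generator is a triple $(x,i,B)$. Here $x$ is a non-constant orbit or a critical point, $0\le i\le N$, and the \emph{label} $B$ is a class in $H_2(U,Y;\Z)$. For a critical point put $\mu(x)=n-\operatorname{ind}x$. Define
\[
j(B)=-\kappa\,\langle c_1(U,\tau),B\rangle\in\Z,\qquad
|(x,i,B)|=n-\mu(x)+2i-\tfrac2\kappa\, j(B).
\]
A trajectory consists of a gradient line $z(s)$ in $S^{2N+1}$ and a solution $v(s,t)$ of Floer's equation for the data at $z(s)$, up to translation and rotation. Its input is at $s=+\infty$. If its output is a critical point, it ends with a Morse--Bott cascade in $U\times\CP^N$. It goes from $(x,i,B)$ to $(y,i',B+[v])$, and its index is the difference of the degrees.

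Since $U$ need not be aspherical, we restrict to an action window. The action of $(x,i,B)$ is
\[
\int x^*(r\alpha)-\int H\,dt-\langle[\omega,\alpha],B\rangle-\varepsilon i ,
\]
where $[\omega,\alpha]\in H^2(U,Y)$, and the two integrals are zero for a critical point. We take $0<\varepsilon<1/N$, and the perturbation of $H$ much smaller than $\varepsilon$. Then the action does not increase along trajectories, and its drop controls their energy.

Let $C$ be spanned by the generators with action in $(-1,2T+1)$. This includes all those with label $0$. Trajectories between generators of $C$ have uniformly bounded energy, and no spheres can bubble off. The boundary inequality in the proof of Lemma \ref{nosphere}, applied at a level of the collar, excludes solutions with constant input and non-constant output. Counting trajectories of index one thus defines a differential $d$ on $C$.

The critical points span a subcomplex $C_0$, which splits according to the label. Its summand with label $0$ computes
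\begin{equation}\label{ring}
H^*(U\times\CP^N)=H^*(U)\otimes\R[u]/(u^{N+1}).
\end{equation}
The critical points other than $p$ span a smaller subcomplex $C_1$. Put $Q=C/C_1$, and let $F^j\subset Q$ be spanned by the generators with $j(B)\ge j$. By (ii), each generator of $Q$ has $n-\mu(x)<2n$. Therefore
\begin{equation}\label{bound}
F^j\ \text{ is concentrated in degrees less than }\ 2n+2N-\tfrac2\kappa\, j .
\end{equation}

\medskip\noindent\textbf{The operators.} A closed two-form on the Borel construction of the loop space defines an endomorphism of $C$ of degree two. Its coefficients are the integrals of the form over the surfaces swept out by the one-parameter families of trajectories of index two. This is the cap product in the form given in \cite{V1}. By Stokes' formula on the families of index three, it commutes with $d$. It preserves $C_0$ and $C_1$.

Let $\vartheta$ be the standard connection form of $S^{2N+1}\to\CP^N$. We normalize it to take the value $1$ on the generator of the diagonal circle action, whose component at a loop $\gamma$ is $\dot\gamma$. Put $u=[d\vartheta]$, and let $\su$ be the operator defined by $d\vartheta$.

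Next let $\eta$ be a closed two-form on $U$ supported below the collar, and write $\eta(B)$ for its value on a label. On the loop space put $\bar\eta=\int_0^1\mathrm{ev}_t^*\eta\,dt$. The contraction of $\bar\eta$ with $\dot\gamma$ is the differential of a multivalued invariant function $m$. Along a trajectory with input label $B$ we use the branch
\[
m(s)=\eta(B)+\int_{[s,\infty)\times S^1}v^*\eta ,
\]
which equals $\eta(B+[v])$ at the output. The closed invariant form
\[
\tilde\eta=\bar\eta+d(m\vartheta)
\]
has zero contraction with the generator of the action, so it descends to the Borel construction. Let $\iota_\eta$ be the corresponding operator.

On constant loops with label $0$ we have $\tilde\eta=\eta$. Hence $\su$ and $\iota_\eta$ act on \eqref{ring} as the cup products with $u$ and $[\eta]$. Along a trajectory in the outer region with label $B$, on the other hand,
\begin{equation}\label{outer}
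\tilde\eta=\eta(B)\,d\vartheta .
\end{equation}

\begin{lemma}\label{neck}
Stretch the neck $\{\frac12\le r\le\frac23\}$ sufficiently. Then for each generator $g$ of $Q$ with label $B$, the following hold in $Q$ modulo $F^{j(B)+1}$.
\begin{enumerate}
\item[(1)] $dg$ is the count of the trajectories of index one that lie in the outer region.
\item[(2)] $\su g$ is a combination of generators with label $B$, and $\iota_\eta g=\eta(B)\,\su g$ for every $\eta$.
\end{enumerate}
In $M_\alpha$, every trajectory of index one whose output is $p$ or a non-constant orbit lies in the outer region.
\end{lemma}

\begin{proof}
We choose the data on $\{r>1\}$ regular both for the limiting problem and for a sequence of neck lengths tending to infinity. Along this sequence, consider trajectories $(v_\nu,z_\nu)$ of index $I\le2$ between generators of $Q$, going from $(x,i)$ to $(y,i')$. Their energy is bounded, so a subsequence converges to a building \cite{BEHWZ}; see \cite{BO1,Z1,Z2} for this setting.

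The top level lies in the symplectization of $Y$. It consists of solutions of Floer's equation with additional negative punctures at Reeb orbits. By Stokes' formula, every non-constant component has a non-constant Hamiltonian orbit as input, and the punctures have total period less than $10T$. The output $y$ lies above the neck. So the top level is a chain of $k\ge1$ punctured trajectories joining $(x,i)$ to $(y,i')$.

Let $\gamma_1,\dots,\gamma_\ell$ be the orbits at the punctures. Each of the $k$ pieces is regular and can be translated, so it has index at least one. Each puncture $\gamma$ lowers the index by $\mu(\gamma)+n-3$. Using (ii) we obtain
\begin{equation}\label{index}
\begin{aligned}
I+\tfrac2\kappa\,j([v_\nu])&=\mu(x)-\mu(y)+2(i'-i)\\
&\ge k+\sum_{h=1}^{\ell}\big(\mu(\gamma_h)+n-3\big)\ \ge\ k+\ell .
\end{aligned}
\end{equation}
If $\ell=0$, then $v_\nu$ eventually lies in the outer region, and $[v_\nu]=0$. If $\ell\ge1$, then $j([v_\nu])>0$, with one exception: $I=2$, $k=\ell=1$ and $j([v_\nu])=0$. In the exceptional case the top level is a rigid curve with one puncture.

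This proves (1). It also proves the last assertion, since $j$ vanishes identically for $M_\alpha$. In view of \eqref{outer}, statement (2) will follow once we show that the exceptional trajectories contribute nothing.

The rigid curves that occur are isolated, and they form a compact set by \eqref{index}. So there are finitely many of them. For a long neck, each component of a moduli space of index two with $j([v])=0$ is therefore of one of two kinds. Either it lies in the outer region, or it stays close to a single rigid punctured curve. A component $\mathcal C$ of the second kind contains no broken trajectory, so it is a circle.

Fix the translation and the rotation along $\mathcal C$ by closeness to the rigid curve. The family is then a map $v:\mathcal C\times\R\times S^1\to\widehat U$. The form $v^*\eta$ has compact support in $\mathcal C\times\Delta$, where $\Delta$ is a small open disc around the puncture. Since $dt$ is exact on $\Delta$,
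\[
\int_{\mathcal C\times\R}\bar\eta=\pm\int_{\mathcal C\times\Delta}v^*\eta\wedge dt=0 .
\]
By Stokes' formula, the integrals of $d\vartheta$ and of $d(m\vartheta)$ over $\mathcal C\times\R$ are linear combinations of two winding numbers. These are the winding numbers of the loops $z(\pm\infty)$, parametrized by $\mathcal C$, in their critical circles. Both loops are nearly constant, so these integrals vanish too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\eta$ represent a class in $H^2(U,Y)$, with image $e\in H^2(U)$. Let $\eta_1$ represent $-\kappa c_1(U,\tau)$, so that $\eta_1(B)=j(B)$, and let $c$ be its image in $H^2(U)$. Define the chain maps
\[
P_k=(\iota_{\eta_1}-k\su)\circ\cdots\circ(\iota_{\eta_1}-2\su)\circ(\iota_{\eta_1}-\su).
\]
By Lemma \ref{neck}(2), the operator $\iota_{\eta_1}-j\su$ maps $F^j$ into $F^{j+1}$. Hence
\begin{equation}\label{push}
P_k(F^1)\subset F^{k+1}.
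\end{equation}

Write $\mathbf 1=(p,0,0)$. In the complex of $M_\alpha$, this cocycle is the differential of a cochain $\xi$ of degree $-1$, made of non-constant orbits. Give these orbits the label $0$ and regard $\xi$ as an element of $C$. By the first and last assertions of Lemma \ref{neck}, we have in $Q$
\[
d\xi=\mathbf 1+\rho,\qquad\rho\in F^1 .
\]

Put $\zeta=P_a\xi$. The element $P_a\rho$ has degree $2a$ and lies in $F^{a+1}$. By \eqref{bound}, $F^{a+1}$ is concentrated in degrees less than
\[
2n+2(a+\kappa n)-4\kappa n\le2a .
\]
So $P_a\rho=0$, and in $Q$ we have $d\zeta=P_a\mathbf 1=(-1)^aa!\,\su^a\mathbf 1$. It follows that, in $C$, the cocycle $d\zeta$ belongs to $C_0$. Its component with label $0$ defines a class $w$ in \eqref{ring} such that
\[
w\equiv(-1)^aa!\,u^a\pmod{H^{>0}(U)[u]} .
\]

By Lemma \ref{neck}(2), the image of $\zeta$ in $Q$ is, modulo $F^1$, a combination of generators with label $0$. The same lemma then gives $\iota_\eta\zeta\in F^1$ in $Q$. By \eqref{push}, the image of $P_b\,\iota_\eta\zeta$ in $Q$ lies in $F^{b+1}$. Its degree is $2N+1$, whereas $F^{b+1}$ is concentrated in degrees less than $2n+2N-2n=2N$. So this image is zero, and $P_b\,\iota_\eta\zeta$ belongs to $C_0$.

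Consequently $P_b\,\iota_\eta\,d\zeta$ is a coboundary in $C_0$. Taking the component with label $0$, we obtain
\[
e\cdot w\cdot\prod_{j=1}^b(c-ju)=0\quad\text{in }H^*(U)\otimes\R[u]/(u^{N+1}).
\]
The component of the left-hand side in $H^2(U)\otimes u^N$ is $(-1)^Na!\,b!\,e\,u^N$. Hence $e=0$.
\end{proof}

\begin{remark}
When $Y$ is simply connected, (ii) is the asymptotic dynamical convexity of Lazarev \cite{La}. Proposition \ref{key} therefore applies to every such manifold that has a Liouville filling with $c_1=0$ and $SH^*=0$, flexible or not. All its aspherical fillings are then Liouville fillings with torsion first Chern class.
\end{remark}

\section{The flexible case}

Let $M$ be a flexible Weinstein domain of dimension $2n\ge6$, with $c_1(M)$ torsion. We use three known results.
\begin{enumerate}
\item[(F1)] $SH^*(M;\R)=0$; see \cite{BEE} and \cite[Theorem 3.2]{MS}.
\item[(F2)] Fix $\tau$. For every $D$ there is a contact form $\alpha<\alpha_0$ whose Reeb orbits of period less than $D$, contractible or not, are nondegenerate and have $\mu\ge1$. This is due to Lazarev \cite{La}; see \cite[Proposition 2.2]{Z4}.
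\item[(F3)] Let $U$ be a Liouville filling of $Y$ with $c_1(U)$ torsion. Then the map $H^*(U)\to H^*(Y)$ is isomorphic to $H^*(M)\to H^*(Y)$, and the integral intersection forms of $U$ and $M$ are isomorphic \cite[Proposition 1.3 and Theorem 1.1]{Z4}.
\end{enumerate}

\begin{theorem}\label{flex}
Let $U$ be an aspherical, or more generally sphere-free, filling of $Y=\partial M$. Then $H^2(U,Y;\R)=0$. In particular, $U$ is a Liouville filling and $c_1(U)$ is torsion. The map $H^*(U)\to H^*(Y)$ and the integral intersection form of $U$ are isomorphic to those of $M$.
\end{theorem}

\begin{proof}
Attach Weinstein $2$-handles to $Y$ along loops forming a basis of $H_1(Y;\R)=H_1(M;\R)$. These handles are subcritical. We get a flexible domain $M^+$, whose boundary $Y^+$ has $H^1(Y^+;\R)=0$. The restriction $H^2(M^+;\R)\to H^2(M;\R)$ is injective, so $c_1(M^+)$ is torsion.

The same handles turn $U$ into a filling $U^+$ of $Y^+$. It is sphere-free. Indeed, add a collar of $Y$ to $K$; the inequality in the proof of Lemma \ref{nosphere}, with $\beta_W=\beta_X=0$, confines every non-constant holomorphic sphere to $U$.

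By (F1) and (F2), Proposition \ref{key} applies to $M^+$. So the map $H^2(U^+,Y^+;\R)\to H^2(U^+;\R)$ is zero. It is also injective, because $H^1(Y^+;\R)=0$. Attaching $2$-cells does not change homology in degree $2n-2\ge4$, and so
\[
H^2(U,Y;\R)\cong H_{2n-2}(U;\R)\cong H_{2n-2}(U^+;\R)\cong H^2(U^+,Y^+;\R)=0 .
\]
Thus the relative classes $[\omega,\alpha]$ and $c_1(U,\tau)$ vanish, and (F3) gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{nosphere}, Theorem \ref{flex} applies to $U=W\cup X$. With \eqref{dual} it gives $I_j(U)\cong I_j(M)$ for all $j$. This group vanishes for $j\ne n$, since $M$ has a handle decomposition with indices at most $n$.

The map $H_j(W)\to H_j(W,\Sigma)$ factors as
\[
H_j(W)\to H_j(U)\to H_j(U,Y)\to H_j(U,X)\cong H_j(W,\Sigma).
\]
So $I_j(W)$ is a subquotient of $I_j(U)$. This proves the first two assertions.

For the last one, note that $H_j(W)\cong H^{2n-j}(U,X)$. By Theorem \ref{flex} and duality, $H^k(U)=0$ for $k>n$ and $H^k(U,Y)=0$ for $k<n$. The exact sequences of $(U,X)$ and $(U,X,Y)$ then give
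\[
H_j(W)\cong
\begin{cases}
H^{2n-j-1}(X)& \text{for } j\le n-2,\\
H^{2n-j-1}(X,Y)& \text{for } j\ge n+1 .
\end{cases}
\]
The same formulas hold for $Z$, with $M$ in place of $U$.
\end{proof}

We give two applications. The first was known for Liouville fillings, when either the filling has torsion first Chern class or the intersection form has rank one.

\begin{corollary}
Let $n\equiv6\pmod 8$. Let $M$ be a flexible domain built from one $0$-handle and some $n$-handles, with even intersection form. Then every aspherical filling of $\partial M$ is diffeomorphic to $M$.
\end{corollary}

\begin{proof}
Zhou \cite[Theorem 1.6]{Z4} proves this for Liouville fillings with torsion first Chern class. By Theorem \ref{flex} there are no other aspherical fillings.
\end{proof}

The second application strengthens the obstruction for circle bundles in \cite[Proposition 3.8]{OV}. There the ambient manifold is $\R^{2n}$, and the glued manifold is assumed to be aspherical.

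\begin{corollary}
Let $\Sigma$ be the circle bundle of a negative line bundle over a closed symplectically aspherical manifold $P^{2n-2}$. Then $\Sigma$ has no contact embedding in a split domain. For $n\ge3$ it has none in a flexible domain with torsion first Chern class.
\end{corollary}

\begin{proof}
The disc bundle $W$ is an aspherical filling. Since the real Euler class is non-zero, $H_1(\Sigma;\R)\to H_1(W;\R)$ is bijective. So $(*)$ holds for every embedding, although (a) and (b) both fail. The zero section has non-zero intersection number with some $2$-cycle, so $I_{2n-2}(W)\neq0$. This contradicts Theorem \ref{main}.
\end{proof}

\section{Summary}\label{sec:summary}

The table lists what we have proved about an aspherical filling $W$ of $\Sigma\subset M$.

\begin{center}\small
\begin{tabular}{|p{4.2cm}|p{2.1cm}|p{6.9cm}|}\hline
\textbf{Ambient domain}&\textbf{Condition}&\textbf{Conclusion}\\ \hline
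split, $n=2$& none & $H_*(\Sigma)\to H_*(W)$ and $\pi_1(\Sigma)\to\pi_1(W)$ are onto, and $H_*(W)\cong H_*(Z)$\\ \hline
split, $n\ge3$& $(*)$ & the same; $(*)$ is equivalent to the splitting \eqref{split}\\ \hline
flexible, $c_1$ torsion& $(*)$ & $H_j(\Sigma)\to H_j(W)$ is onto for $j\ne n$; for $j=n$ the cokernel is a subquotient of $I_n(M)$\\ \hline
flexible, $c_1$ torsion, $\Sigma=\partial M$& none & $W$ is Liouville, with the cohomology and the intersection form of $M$\\ \hline
\end{tabular}
\end{center}

The statement one would most like is that $H_j(\Sigma)\to H_j(W)$ is onto for $j\ne n$, for every flexible $M$ and every aspherical $W$. We fall short of it in two respects, and we know of no counterexample in either.

First, we assume $(*)$ when $n\ge3$. The Mayer--Vietoris coboundary of $[\beta]$ has square zero in every dimension, but our proof that it vanishes uses the sign of the intersection form in dimension four. A related injectivity assumption on $H_1$ appears in Zhou's recent work on complements of projective hypersurfaces \cite{Z5}.

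Second, we assume that a flexible ambient domain has torsion first Chern class. Without this, curves in the symplectization of $Y$ may carry Chern number, and the inequality \eqref{index} no longer yields a filtration.

\begin{thebibliography}{BEHWZ}\small

\bibitem[AS]{AS} M.~Abouzaid, P.~Seidel, An open string analogue of Viterbo functoriality, \emph{Geom. Topol.} 14 (2010).

\bibitem[BGZ]{BGZ} K.~Barth, H.~Geiges, K.~Zehmisch, The diffeomorphism type of symplectic fillings, \emph{J. Symplectic Geom.} 17 (2019).

\bibitem[BEE]{BEE} F.~Bourgeois, T.~Ekholm, Y.~Eliashberg, Effect of Legendrian surgery, \emph{Geom. Topol.} 16 (2012).

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, Compactness results in symplectic field theory, \emph{Geom. Topol.} 7 (2003).

\bibitem[BO1]{BO1} F.~Bourgeois, A.~Oancea, An exact sequence for contact- and symplectic homology, \emph{Invent. Math.} 175 (2009).

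\bibitem[BO2]{BO2} F.~Bourgeois, A.~Oancea, $S^1$-equivariant symplectic homology and linearized contact homology, \emph{Int. Math. Res. Not.} (2017).

\bibitem[CE]{CE} K.~Cieliebak, Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59 (2012).

\bibitem[Et]{Et} J.~Etnyre, Planar open book decompositions and contact structures, \emph{Int. Math. Res. Not.} (2004).

\bibitem[GKZ]{GKZ} H.~Geiges, M.~Kwon, K.~Zehmisch, Diffeomorphism type of symplectic fillings of unit cotangent bundles, arXiv:1909.13586.

\bibitem[Gi]{Gi} A.~Givental, Homological geometry I. Projective hypersurfaces, \emph{Selecta Math.} 1 (1995).

\bibitem[GH]{GH} J.~Gutt, M.~Hutchings, Symplectic capacities from positive $S^1$-equivariant symplectic homology, \emph{Algebr. Geom. Topol.} 18 (2018).

\bibitem[La]{La} O.~Lazarev, Contact manifolds with flexible fillings, \emph{Geom. Funct. Anal.} 30 (2020).

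\bibitem[Mc]{Mc} D.~McDuff, Symplectic manifolds with contact type boundaries, \emph{Invent. Math.} 103 (1991).

\bibitem[MS]{MS} E.~Murphy, K.~Siegel, Subflexible symplectic manifolds, \emph{Geom. Topol.} 22 (2018).

\bibitem[OV]{OV} A.~Oancea, C.~Viterbo, On the topology of fillings of contact manifolds and applications, \emph{Comment. Math. Helv.} 87 (2012); arXiv:0905.1278.

\bibitem[Se]{Se} P.~Seidel, Connections on equivariant Hamiltonian Floer cohomology, \emph{Comment. Math. Helv.} 93 (2018).

\bibitem[V1]{V1} C.~Viterbo, The cup-product on the Thom--Smale--Witten complex, and Floer cohomology, in \emph{The Floer memorial volume}, Birkh\"auser (1995).

\bibitem[V2]{V2} C.~Viterbo, Functors and computations in Floer homology with applications I, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem[Z1]{Z1} Z.~Zhou, Symplectic fillings of asymptotically dynamically convex manifolds I, arXiv:1907.09510.

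\bibitem[Z2]{Z2} Z.~Zhou, Symplectic fillings of asymptotically dynamically convex manifolds II: $k$-dilations, arXiv:1910.06132.

\bibitem[Z3]{Z3} Z.~Zhou, On fillings of $\partial(V\times\mathbb D)$, arXiv:2006.11995.

\bibitem[Z4]{Z4} Z.~Zhou, On the intersection form of fillings, arXiv:2208.07018.

\bibitem[Z5]{Z5} Z.~Zhou, Symplectic $\mathbb{CP}^n$ recognition and filling rigidity via Rabinowitz Floer homology, arXiv:2611.23833.

\end{thebibliography}
\end{document}
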